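\documentclass[reqno]{amsart}
\usepackage{amscd,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lma}{Lemma}[subsection]
\newtheorem{prp}[lma]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Imm}{\mathbf{Imm}}
\newcommand{\Emb}{\mathbf{Emb}}

\begin{document}

\title[Ekholm's theorem on 3-spheres in 5-space]
{A short proof of Ekholm's theorem on 3-spheres in 5-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ekholm proved that the group of immersions $S^3\to\R^5$, modulo the
classes of embeddings, is identified with $\Z_3\oplus\Z_8$ by two
invariants of self intersections, a linking number and a Brown
invariant. We give a short proof which needs no list of local moves.
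Both invariants are controlled by the double points of a cobordism, and
the single immersion $(z_1,z_2)\mapsto(z_1^2,z_1z_2,z_2)$ shows that
they are surjective.
\end{abstract}
\maketitle

\section{Introduction}
\noindent
By a theorem of Smale \cite{S}, one integer classifies immersions
$S^3\to\R^5$ up to regular homotopy. Hughes and Melvin \cite{HM}
discovered that its values on embeddings are precisely the multiples of
24. Self intersections can therefore detect at most its residue modulo
24. Ekholm \cite[Theorem 1]{E} showed that they detect all of this
residue, through a linking number $\lambda\in\Z_3$ and a Brown invariant
$\beta\in\Z_8$. The purpose of this note is to give a simpler proof of
that theorem.

The work lies in showing that $\lambda$ and $\beta$ are well defined and
surjective. In \cite{E}, invariance is checked move by move, from the
versal deformations of degenerate immersions into $\R^4$ and $\R^5$, and
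is combined with a description of the kernel of
$\pi_3(SO(4))\to\pi_3(SO(5))$. Surjectivity comes from two separate
constructions: a spun Whitney kink for $\lambda$, and for $\beta$ a
perturbed double cover of an immersed $\R P^3$, whose double point
surface is assembled from nine pieces. We replace these steps as
follows.
\begin{itemize}
\item Invariance of $\lambda$ follows by comparing two intersection
numbers on the trace of a regular homotopy (Lemma~\ref{three}).
\item A cobordism in $\R^5\times I$ can be compressed into $\R^4\times I$.
This shows at once that $\beta$ is well defined, is additive, and
vanishes on embeddings (Proposition~\ref{hombeta}).
\item The parity of $\beta$ can be read off in $\R^5$
(Lemma~\ref{parity}). Hence one quadratic map with one double circle
serves for both invariants (Proposition~\ref{example}), and no explicit
immersion into $\R^4$ is needed.
\end{itemize}

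Several ingredients come from earlier work. The linking number was
studied further by Ekholm \cite{E2}, by Ekholm and Sz\H{u}cs \cite{ES},
who made it part of a formula for the Smale invariant, and by Pint\'er
and Terpai \cite{PT}. The count by which we find its change is a
relative case of Herbert's multiple point formula \cite{He}. Our example
is the link of the complex Whitney umbrella. Its linking number is known
from the work of N\'emethi and Pint\'er \cite{NP} and of Pint\'er and
S\'andor \cite{PS}; the point here is that it also settles $\beta$.
Applying Hirsch's theorem to cobordisms goes back to Wells \cite{W}, and
comparing an immersion with its lift by a height function is a device of
Koschorke and Sanderson \cite{KS,Ko}. Finally, to avoid quoting any part
of the theorem, we reproduce the signature argument of \cite{HM} in
Section~\ref{secsign}. Rokhlin's theorem is not used.

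\section{Main result}
\noindent
Here we state the theorem, define the maps in it, and list the results
that we take from the literature.

\subsection{Immersions modulo embeddings}\label{secmain}
Let $\Imm$ be the group of regular homotopy classes of immersions
$S^3\to\R^5$ under the connected sum $\star$, and let $\Emb$ be the set
of classes of embeddings. We call an immersion \emph{generic} if its
sheets are in general position at every multiple point.

\begin{thm}[Ekholm]\label{main}
The maps $\sigma$, $\lambda$ and $\beta$ described below are well defined
homomorphisms. For one of the two choices of sign of $\Omega$ they fit
into a commutative diagram
$$
\begin{CD}
0 @>>> \Emb @>>> \Imm @>{\lambda\oplus\beta}>> \Z_3\oplus\Z_8 @>>> 0\\
@. @V{\sigma}VV @VV{\Omega}V @VVV @.\\
0 @>>> \Z @>{\times24}>> \Z @>>> \Z_{24} @>>> 0
\end{CD}
$$
in which both rows are exact and all vertical maps are isomorphisms.
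\end{thm}
\noindent
The proof is completed in Section~\ref{pfmain}.

\emph{The map $\Omega$.}
An immersion $f\colon S^3\to\R^5$ has a positive normal framing, unique
up to homotopy, because $\pi_2(SO(2))=\pi_3(SO(2))=0$. Together with $df$
it gives a trivialization $\Theta_f$ of $TS^3\oplus\R^2$. The Smale
invariant compares this with the trivialization given by the standard
embedding:
$$
\Omega(f)=[\Theta_f\,\Theta_{\rm st}^{-1}]\in
\pi_3(SO(5))\cong\pi_3(V_{5,3})\cong\Z.
$$

\emph{The map $\sigma$.}
An embedding $f$ bounds a compact oriented 4-manifold $V\subset\R^5$, a
Seifert surface. Put $\sigma(f)=\sign(V)/16$.

\emph{The map $\lambda$.}
Let $f$ be generic. Its double points form an oriented curve
$M_f\subset\R^5$, doubly covered by an oriented link $\wt M_f\subset S^3$
(see Section~\ref{secdouble}). Let $w$ be the normal field along
$\wt M_f$ that points into a Seifert surface of this link. Shift $M_f$
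slightly along the field $v$ whose value at $f(x)=f(y)$ is
$df\,w(x)+df\,w(y)$. The shifted curve misses $f(S^3)$. Its linking
number with $f(S^3)$ is $\lk(f)$, and $\lambda(f)=\lk(f)\bmod 3$.

\emph{The map $\beta$.}
Let $\iota\colon\R^4\to\R^5$ be the inclusion. By (B) below, $f$ is
regularly homotopic to $\iota g$ for some generic $g\colon S^3\to\R^4$.
The resolved double point surface $F_g$ carries a pin structure
(Section~\ref{secbeta}), and $\beta(f)$ is its Brown invariant.

The overall signs of $\lambda$ and $\beta$ are a matter of convention and
do not affect the statement.

\subsection{Results used}
Besides transversality and the facts on pin structures recalled in
Section~\ref{secpin}, we use the following.
\begin{itemize}
\item[(A)] The map $\Omega\colon\Imm\to\Z$ is a bijection \cite{S}, and
$\Omega(f\star f')=\Omega(f)+\Omega(f')$ \cite{K}.
\item[(B)] Let $\dim X<\dim Y$. If a fiberwise injective bundle map
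$TX\to TY$ is the differential of an immersion near a closed set
$Z\subset X$, then some immersion $X\to Y$ agrees with that immersion on
$Z$ \cite[\S5]{Hi}. An immersion $S^3\to\R^5$ with a nowhere zero normal
field is regularly homotopic to an immersion into $\R^4$
\cite[Theorem 6.4]{Hi}.
\item[(C)] A closed oriented 4-manifold has $p_1=3\sign$. The bundle over
$S^4$ clutched by a generator of $\pi_3(SO(5))$ has $p_1=\pm2$; see
\cite{MK}.
\item[(D)] The K3 surface has an even intersection form of signature
$-16$, and consists of a 0-handle, twenty-two 2-handles and a 4-handle
\cite[\S8.3]{GS}.
\end{itemize}

\section{Double points and cobordisms}
\noindent
This section fixes notation for double point manifolds and shows how to
compress a cobordism.

\subsection{Double point manifolds}\label{secdouble}
Let $f$ be a generic immersion of a compact oriented manifold $X$ into
$\R^n$, or into $\R^n\times I$ as a product near the boundary, where
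$I=[0,1]$. Put
$$
\wt D_f=\{(x,y): x\ne y,\ f(x)=f(y)\},\qquad
D_f=\wt D_f\big/(x,y)\sim(y,x).
$$
These are compact manifolds. The first is immersed in $X$ by
$(x,y)\mapsto x$, the second in the target by $\{x,y\}\mapsto f(x)$. Let
$N_x$ be the oriented normal space of $f$ at $x$, that is, the quotient of
the ambient tangent space by $df(T_xX)$. By transversality, the normal
space of $D_f$ at $\{x,y\}$ is $N_x\oplus N_y$, and
\begin{equation}\label{normal}
\text{$df$ identifies the normal space of $\wt D_f$ at $(x,y)$ with $N_y$.}
\end{equation}
In codimension two the orientation of $N_x\oplus N_y$ does not depend on
the order of the summands. It orients $D_f$, hence $\wt D_f$, and
\eqref{normal} then preserves orientation.

For $f\colon S^3\to\R^5$ we have $D_f=M_f$, and for
$g\colon S^3\to\R^4$ we write $D_g=F_g$.

\subsection{Cobordisms}\label{seccob}
Let $n=4$ or $5$, and let $f_j\colon X_j\to\R^n$, $j=0,1$, be immersions of
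finite, possibly empty, unions of oriented 3-spheres. A \emph{cobordism}
between them is an immersion $K\colon W\to\R^n\times I$ with trivial normal
bundle, where $W$ is compact and oriented, $\partial W=X_1\sqcup-X_0$,
$K^{-1}(\R^n\times\{j\})=X_j$, and $K=f_j\times\id$ on a collar of $X_j$.
Cobordisms can be glued, since positive normal framings over $S^3$ are
unique up to homotopy. If $f_0$ and $f_1$ are generic, a small
perturbation away from $\partial W$ makes $K$ generic.

We need three kinds of cobordisms with $n=5$.
\begin{itemize}
\item[(a)] The trace of a regular homotopy, with $W=S^3\times I$.
\item[(b)] The cobordism from $f\sqcup f'$ to $f\star f'$ obtained by
attaching the solid connecting tube as a 1-handle. Here $H^2(W)=0$, so the
normal bundle is trivial.
\item[(c)] The cobordism from an embedding to the empty immersion obtained
by pushing the interior of a Seifert surface into $\R^5\times(0,1)$.
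\end{itemize}

\begin{lma}\label{compress}
Let $g_0$ and $g_1$ be immersions into $\R^4$. If $\iota g_0$ and
$\iota g_1$ are cobordant, then so are $g_0$ and $g_1$.
\end{lma}
\begin{proof}
Let $K\colon W\to\R^5\times I$ be a cobordism. Its normal plane bundle is
trivial and every map $S^3\to S^1$ is null homotopic, so $K$ has a unit
normal field $\nu$ equal to $\partial_5$ near $\partial W$. As $\dim W<5$,
the map $\nu\colon W\to S^5$ is homotopic to the constant $\partial_5$
relative to a neighborhood of $\partial W$. Lifting the homotopy through
$SO(6)\to S^5$ gives $B\colon W\to SO(6)$ with $B\nu=\partial_5$ and with
$B=\id$ near $\partial W$. Thus $B\circ dK$ maps each tangent space
injectively into $\partial_5^\perp=\R^4\times\R$, and equals
$d(g_j\times\id)$ near $X_j$. Regard it as a bundle map over the
projection of $K$ to $\R^4\times I$, and apply (B) to
$\operatorname{int}W\to\R^4\times(0,1)$, keeping small closed collars fixed.
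\end{proof}

\section{Linking}
\noindent
We show that $\lambda$ is a homomorphism on $\Imm$.

\subsection{Two intersection numbers}
\begin{lma}\label{three}
If $f_0,f_1\colon S^3\to\R^5$ are generic and regularly homotopic, then
$\lk(f_0)\equiv\lk(f_1)\pmod 3$.
\end{lma}
\begin{proof}
Take a generic cobordism $K\colon W=S^3\times I\to\R^5\times I$. Then
$D=D_K$ and $\wt D=\wt D_K$ are oriented surfaces. There are no quadruple
points and finitely many triple points $K(x)=K(y)=K(z)$. Give each triple
point the sign of the isomorphism $\R^6\to N_x\oplus N_y\oplus N_z$, which
does not depend on the order of $x,y,z$. This is also the sign of the
projection $T_{\{x,y\}}D\to N_z$. Let $T$ be the sum of these signs.

Extend the fields $w$ of $f_0$ and $f_1$ to a normal field $w$ along
$\wt D$ with nondegenerate zeros, and let $E$ be their algebraic number.
Let $\wt D'$ be a small shift of $\wt D$ along $w$, and $D'$ a small shift
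of $D$ along
$$
v(\{x,y\})=dK\,w(x,y)+dK\,w(y,x).
$$
We claim that
\begin{equation}\label{count}
D'\cdot K(W)=E+3T,\qquad \wt D'\cdot\wt D=E+6T.
\end{equation}

Before the shift, the pairs in $D\times W$ with a common image are of two
kinds. The pairs $(\{x,y\},z)$ with $z\ne x,y$ occur three times for each
triple point. They are transverse intersections with the sign of that
triple point, and they persist under the shift. The remaining pairs
$(\{x,y\},y)$ form a copy of $\wt D$. Near such a pair the displacement of
$D'$ from the sheet through $y$ is given, to first order, by the
$N_y$-component of $v$. Since $dK\,w(y,x)$ is tangent to that sheet, this
component is $w(x,y)$ under the identification \eqref{normal}. So the copy
of $\wt D$ leaves one intersection point for each zero of $w$, with the
same sign. This proves the first equation.

The pairs in $\wt D\times\wt D$ with a common image in $W$ are the
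diagonal, which contributes $E$, and the pairs $((x,y),(x,z))$ with
$y\ne z$. There are six of the latter for each triple point, and by
\eqref{normal} each has the sign of $T_{\{x,y\}}D\to N_z$. This proves the
second equation.

Each intersection number in \eqref{count} is, up to sign, the difference
of the corresponding linking numbers at the two ends of $I$. A link has
linking number zero with its shift along a Seifert surface, so $E+6T=0$.
Hence $\lk(f_1)-\lk(f_0)=\pm(E+3T)=\mp3T$.
\end{proof}

\subsection{The homomorphism $\lambda$}
\begin{prp}\label{homlambda}
The map $\lambda\colon\Imm\to\Z_3$ is a well defined homomorphism which
vanishes on $\Emb$.
\end{prp}
\begin{proof}
It is well defined by Lemma~\ref{three}, and an embedding has no double
points. Form $f\star f'$ with the two images on opposite sides of a
hyperplane, using a thin tube that meets them only at its ends. Then
$\wt M_{f\star f'}$ is the split union of $\wt M_f$ and $\wt M_{f'}$, so the
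fields $w$ and the shifted curves are unchanged. The solid tube is a
homology from $(f\star f')(S^3)$ to $f(S^3)+f'(S^3)$ which misses these
curves, and cycles on opposite sides of the hyperplane do not link. Thus
$\lk(f\star f')=\lk(f)+\lk(f')$.
\end{proof}

\section{Pin structures}
\noindent
We show that $\beta$ is a homomorphism on $\Imm$ and find its parity. At
the end of the section we check that our description of the pin structure
agrees with the one in \cite{E}.

\subsection{The Brown invariant}\label{secpin}
The following facts are in \cite[\S\S1, 3]{KT}. A pin (that is, $Pin^-$)
structure on a manifold $F$ with orientation line bundle $\Lambda$ is a spin
structure on $TF\oplus\Lambda$. In particular, a trivialization of
$TF\oplus\Lambda\oplus\R$ gives one.

For a closed surface, this structure determines a quadratic function
$q\colon H_1(F;\Z_2)\to\Z_4$ by counting half twists. Along an embedded
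circle $c\colon I\to F$ choose a positive orthonormal frame $Y=(e,m,a,b)$,
with $e$ tangent to $c$, $m$ normal to $c$ in $F$, $a\in\Lambda$, and
$b=1\in\R$. In the trivialization, $Y$ is a path in $SO(4)$ ending at
$Y(0)$ or $Y(0)R_\pi$, where $R_\theta$ rotates the second and third
coordinates through $\theta$. So $Y$ is homotopic, relative to its ends, to
$t\mapsto Y(0)R_{k\pi t}$ for an integer $k$, unique modulo 4, and
$$
q(c)=k+2.
$$
The Brown invariant $\beta(F)\in\Z_8$ is defined by
$$
\sum_{x\in H_1(F;\Z_2)}i^{\,q(x)}
=\sqrt2^{\,d}\Bigl(\frac{1+i}{\sqrt2}\Bigr)^{\beta(F)},
\qquad d=\dim H_1(F;\Z_2).
$$
It is additive under disjoint union and invariant under pin cobordism.

Since the left side lies in $\Z[i]$, we have $\beta(F)\equiv d\pmod 2$. For
a closed surface $d\equiv\chi(F)\equiv w_1^2[F]$, so
\begin{equation}\label{w1}
\beta(F)\equiv w_1(\Lambda)^2[F]\pmod 2.
\end{equation}

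\subsection{The homomorphism $\beta$}\label{secbeta}
Let $g$ be a generic immersion of a union of 3-spheres into $\R^4$, or a
generic cobordism in $\R^4\times I$, with positive unit normal $n$. For
$(x,y)\in\wt D_g$ let $a$ and $b$ be the unit vectors in the directions of
$$
n(y)-n(x)\qquad\text{and}\qquad n(y)+n(x).
$$
They form an orthonormal basis of the normal plane of $D_g$. Exchanging $x$
and $y$ reverses $a$ and fixes $b$. Hence $a$ spans a line bundle $\Lambda$
over $D_g$ whose unit sphere bundle is $\wt D_g$, and
$TD_g\oplus\Lambda\oplus\R b$ is the trivial ambient tangent bundle. So
$\Lambda$ is the orientation bundle, and $D_g$ has a pin structure.

\begin{prp}\label{hombeta}
The map $\beta\colon\Imm\to\Z_8$ is a well defined homomorphism which
vanishes on $\Emb$.
\end{prp}
\begin{proof}
Let $g_0$ and $g_1$ be generic, with $\iota g_0$ cobordant to $\iota g_1$.
By Lemma~\ref{compress} there is a generic cobordism $G$ between $g_0$ and
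$g_1$. The 3-manifold $D_G$ and its pin structure are products near the
boundary, so $D_G$ is a pin cobordism, and
$\beta(D_{g_0})=\beta(D_{g_1})$.

Applied to cobordisms of type (a) in Section~\ref{seccob}, this shows that
$\beta$ is well defined. Types (a) and (b), with the two summands moved
apart in $\R^4$, show that it is additive. Types (a) and (c) show that it
vanishes on $\Emb$.
\end{proof}

\subsection{The parity of $\beta$}
For a generic $f\colon S^3\to\R^5$ let $\mu(f)\in\Z_2$ count the components
of $M_f$ that have connected preimage.

\begin{lma}\label{parity}
$\beta(f)\equiv\mu(f)\pmod 2$.
\end{lma}
\begin{proof}
The number $\mu(f)$ is the value on $[M_f]$ of the class $w_1$ of the double
cover $\wt M_f\to M_f$. This cover extends over the surface $D_K$ of any
generic cobordism $K$, so $\mu$ is invariant under regular homotopy. After
moving $f$ into $\R^4$ and perturbing it, we may therefore assume that
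$f=(g,h)\colon S^3\to\R^4\times\R$, where both $f$ and $g$ are generic
immersions. The regular homotopy $(g,th)$ shows that $\beta(f)=\beta(F_g)$.

Now $(h(y)-h(x))\,a$ is a section of $\Lambda$ over $F_g$. Its zero set is
$M_f$, and it is transverse to zero because the sheets of $f$ are
transverse. Thus $M_f$ is dual to $w_1(\Lambda)$. Moreover $\wt M_f$ is the
unit sphere bundle of $\Lambda|M_f$. Hence
$$
\mu(f)=w_1(\Lambda)[M_f]=w_1(\Lambda)^2[F_g],
$$
and the lemma follows from \eqref{w1}.
\end{proof}

\subsection{Comparison with twist framings}
In \cite[\S7]{E} the quadratic function on $F_g$ is written differently.
Along $c=\{x,y\}$ let $\nu_1$ and $\nu_2$ be the unit normals of $F_g$ in the
sheets through $x$ and $y$, each directed to the positive side of the other
sheet. The positive frame $X=(e,m,\nu_1,\nu_2)$ is a loop in
$SO(4)/\{1,A\}$, where $XA=(e,-m,\nu_2,\nu_1)$. The value assigned to $c$ is
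$$
\phi[X]+2s+2\in\Z_4.
$$
Here $\phi$ is a chosen isomorphism $\pi_1(SO(4)/\{1,A\})\to\Z_4$, and
$s\in\Z_2$ is the value of the spin structure of $S^3$ on the preimage of
$c$, with the positive frames $(e,m,\nu_1)$ along $x$ and $(e,-m,\nu_2)$
along $y$. (The signs are chosen so that these paths close up.)

For some angle $\alpha\in(0,\pi/2)$, varying along $c$, we have
$$
n(x),\,n(y)=b\cos\alpha\mp a\sin\alpha,\qquad
\nu_1,\,\nu_2=b\sin\alpha\pm a\cos\alpha.
$$
Deform $\alpha$ to $\pi/4$ in these formulas. Then $\nu_1=n(y)$,
$\nu_2=n(x)$, and $X=YC$ for a constant rotation $C$ with
$A=C^{-1}R_\pi C$. So $[X]$ is $k$ times the generator
$t\mapsto C^{-1}R_{\pi t}C$, and $\phi[X]=\pm k$.

The spin structure of $S^3$ is unique, so it is the one induced by $g$. It is
thus evaluated by appending $n$ to a frame and taking the class in
$H_1(SO(4);\Z_2)$. Appending $n$ gives the paths $X$ and $XA$, which together
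rotate through $2k\pi$. Hence $s\equiv k\pmod 2$, and the value above is
$\pm k+2k+2=\mp q(c)$ in $\Z_4$. The two definitions of $\beta$ therefore
agree for one choice of $\phi$ and are opposite for the other.

\section{A special immersion}
\noindent
We exhibit an immersion on which both invariants take generating values.

\subsection{The link of the complex Whitney umbrella}
Regard $S^3$ and $S^5$ as the unit spheres in $\C^2$ and $\C^3$, and put
$$
u(z_1,z_2)=(z_1^2,\ z_1z_2,\ z_2).
$$
Since $|u|^2=|z_1|^2(|z_1|^2+|z_2|^2)+|z_2|^2$, this maps $S^3$ into $S^5$.
The point $(0,1,0)$ is not in the image. Removing it, we view $u$ as a map to
$\R^5$.

\begin{prp}\label{example}
The map $u$ is a generic immersion with $\mu(u)=1$ and $\lk(u)=\pm1$.
\end{prp}
\begin{proof}
The complex partial derivatives $(2z_1,z_2,0)$ and $(0,z_1,1)$ are
independent away from the origin, so $u$ is an immersion. If $z_2\ne0$, then
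$u(z_1,z_2)$ determines $(z_1,z_2)$. So the only multiple points are the
double points $u(\pm z_1,0)=(z_1^2,0,0)$, $|z_1|=1$. There the tangent spaces
of the two sheets contain the tangent of this circle and the complex lines
spanned by $(0,\pm z_1,1)$, so together they span the tangent space of $S^5$.
Thus $u$ is generic and has one double circle, whose preimage
$\{z_2=0\}$ is connected. Hence $\mu(u)=1$.

The preimage bounds the disk $\{z_2\in[0,1]\}\subset S^3$, so $w=(0,1)$ and
$$
v=(0,z_1,1)+(0,-z_1,1)=(0,0,2).
$$
The shifted double circle is therefore the boundary of the disk
$$
\Delta=\{(\zeta,0,r)\in S^5:\ r\in[\varepsilon,1]\}.
$$
If $u(z_1,z_2)\in\Delta$, then $z_2>0$ and $z_1z_2=0$, so $(z_1,z_2)=(0,1)$.
At this one intersection point the tangent space of $\Delta$ is
$\C\times0\times0$ and that of $u(S^3)$ is $0\times\C\times i\R$. They are
transverse in $S^5$, so $\lk(u)=\pm1$.
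\end{proof}

\section{Proofs}
\noindent
We compute the Smale invariants of embeddings and then prove the theorem.

\subsection{Embeddings and signature}\label{secsign}
The following lemma and its proof are due to Hughes and Melvin \cite{HM}.

\begin{lma}\label{signature}
For one choice of the sign of $\Omega$, every embedding $f$ with Seifert
surface $V$ satisfies $\Omega(f)=\frac32\sign(V)$. Every multiple of $24$ is
the Smale invariant of an embedding.
\end{lma}
\begin{proof}
The inclusion $V\subset\R^5$ trivializes $TV\oplus\R$. On the boundary this is
$\Theta_f$, for the normal framing given by the outward normal of
$\partial V$ and the normal of $V$. In the same way $D^4\subset\R^5$ gives
$\Theta_{\rm st}$. In the closed manifold $\widehat V=V\cup_f D^4$ the two
outward normals are opposite. Glue the two summands $\R$ by $-1$ as well. The
resulting rotation of $\R^2$ through $\pi$ is homotopic to the identity, so
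$T\widehat V\oplus\R$ consists of two trivial bundles clutched by
$\Theta_f\Theta_{\rm st}^{-1}$. It is thus the pull-back, by a map of degree
one, of the bundle over $S^4$ with this clutching function. By (C),
$3\sign(V)=\pm2\Omega(f)$, with a sign independent of $f$.

Now let $V$ be the K3 surface without its 4-handle, as in (D). Then
$V\times I$ is a 5-ball with 2-handles attached along circles in $S^4$. Every
link of circles in $S^4$ is trivial. The framings lie in
$\pi_1(SO(3))=\Z_2$ and vanish because the intersection form is even. So
$V\times I$ is a boundary connected sum of copies of $S^2\times D^3$, and it
embeds in $\R^5$. The two orientations of $V\times\{\frac12\}$ give
embeddings of $S^3=\partial V$ with $\Omega=24$ and $\Omega=-24$. Their
connected sums give all multiples of 24.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{pfmain}
By Propositions~\ref{homlambda} and~\ref{hombeta}, $\lambda\oplus\beta$ is a
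homomorphism which vanishes on $\Emb$. By Proposition~\ref{example} and
Lemma~\ref{parity}, $\lambda(u)=\pm1$ and $\beta(u)$ is odd. So the image of
$u$ generates $\Z_3\oplus\Z_8$, and $\lambda\oplus\beta$ is onto. By (A) its
kernel is $\Omega^{-1}(24\Z)$, which lies in $\Emb$ by
Lemma~\ref{signature}. Hence $\Emb$ equals the kernel, the upper row is
exact, and $\Omega$ induces the isomorphism on the right.

Finally, Lemma~\ref{signature} gives $\Omega(f)=24\,\sigma(f)$ for every
embedding $f$. Since $\Omega$ maps $\Emb$ isomorphically onto $24\Z$, the
number $\sigma(f)$ is an integer depending only on the class of $f$, the map
$\sigma\colon\Emb\to\Z$ is an isomorphism, and the left square commutes.
\qed

\end{document}
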